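# Benford's law for L-functions from a Taylor polynomial: short proofs of the Kontorovich–Miller theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontorovich and Miller proved a general criterion for Benford's law. They also proved the law for values of $L$-functions near the critical line and for normalized $3x+1$ iterates. We give short, self-contained proofs of all three theorems, each under weaker hypotheses. The deepest is the $L$-function theorem, which originally rested on Hejhal's refinement of Selberg's central limit theorem. We obtain it by truncating the Taylor series of $\log L$ at $4+it$.

## 1. Statements

The paper [KM] has three principal results:

- the $L$-function theorem (Theorem 4.4 and Corollary 4.5);
- the $3x+1$ theorem (Theorem 5.3);
- the criterion that its authors call their main theorem (Theorems 3.2 and 3.3).

We prove each of them independently of the other two.

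Write $e(y)=e^{2\pi iy}$, and let $\{y\}$ be the fractional part of $y$. Real random variables $Y_T$ *equidistribute* if $\mathbb P(\{Y_T\}\in I)\to|I|$ for every interval $I\subset[0,1]$ as $T\to\infty$. By **Weyl's criterion**, this holds if and only if $\mathbb E\,e(qY_T)\to0$ for every integer $q\neq0$.

Positive random variables $X_T$ are *asymptotically Benford* in base $B>1$ if $\log_BX_T$ equidistributes. The mantissa of $x$ is $M_B(x)=B^{\{\log_Bx\}}$, so this says that $\mathbb P(M_B(X_T)\le\tau)\to\log_B\tau$ for $1\le\tau<B$.

### L-functions

Let $L$ be meromorphic in $\Re s>\frac12$. Assume the following, for some constants $C,\beta>0$ and $t_0\ge2$.

**(E)** For $\Re s>1$ we have $L(s)=\exp\sum_n b(n)n^{-s}$, where $b$ is bounded and supported on prime powers, and $\sum_p|b(p)|^2/p=\infty$.

**(G)** $|L(x+iy)|\le y^C$ for $x>\frac12$ and $y\ge t_0$.

**(Z)** The number $N(x,T)$ of zeros $\rho$ with $\Re\rho\ge x$ and $0\le\Im\rho\le T$ satisfies $N(x,T)\ll T^{1-\beta(x-1/2)}(\log T)^C$, uniformly for $\frac12<x\le1$.

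**Theorem 1.** *Assume (E), (G) and (Z). Let $\sigma=\frac12+\eta$, where $\eta=\eta(T)$ satisfies*
$$\eta\to0,\qquad \frac{\eta\log T}{(\log\log T)^2}\to\infty. \tag{1}$$
*Let $t$ be uniform on $[T,2T]$, or on $[0,T]$. Then $|L(\sigma+it)|$ is asymptotically Benford in every base $B>1$.*

Theorem 4.4 and Corollary 4.5 of [KM] are the case $\eta=(\log T)^{-\delta}$, $0<\delta<1$, for the "good" $L$-functions of their Definition 4.1. These satisfy our hypotheses:

- Their Euler product and Ramanujan conditions give $b(p^k)=k^{-1}\sum_{j\le d}\alpha_j(p)^k$ with $|\alpha_j(p)|\le1$. They also assume $\sum_{p\le x}|b(p)|^2/p\sim\aleph\log\log x$ with $\aleph>0$. This gives (E).
- Their functional equation gives (G) by the usual convexity argument. The function $L$ is bounded on $\Re s\ge2$, hence polynomially bounded on $\Re s=-1$ by Stirling's formula. It has finite order and finitely many poles, so the Phragmén–Lindelöf principle gives a polynomial bound in between.
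- Their zero-density hypothesis is (Z) with a single logarithm.

For $\zeta$, the classical bound $N(x,T)\ll T^{3/2-x}(\log T)^5$ [Ti, Theorem 9.19(A)] verifies (Z). Selberg's density theorem is not needed.

### The 3x+1 map

For an odd positive integer $x=x_0$, let $x_i=(3x_{i-1}+1)/2^{k_i}$, where $k_i\ge1$ is chosen to make $x_i$ odd. Put
$$R_m(x)=\frac{x_m}{(3/4)^m x}.$$
Let $\Pi$ be the set of positive integers prime to $6$.

**Theorem 2.** *Let $B>1$, $\alpha=\log_B2$ and $0\le u<v\le1$. For each $m\ge1$, the set of $x\in\Pi$ with $\{\log_BR_m(x)\}\in[u,v]$ has a natural density $D_m$ relative to $\Pi$. Moreover,*
$$\lim_{m\to\infty}D_m=\begin{cases}v-u&\text{if $\alpha$ is irrational},\\[2pt] \frac1n\,\#\{j\in\mathbb Z:u\le j/n<v\}&\text{if $\alpha$ is rational with reduced denominator $n$}.\end{cases}$$

Theorem 5.3 of [KM] covers irrational $\alpha$ of finite irrationality type, and $B=2^n$.

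### The general criterion

**Theorem 3.** *Let $F$ be the distribution function of any probability density $f$, and write $\mathbb P(Y_T\le y)=F(y/T)+E_T(y)$. Suppose that for some $h(T)\to\infty$ and all $0\le u<v\le1$,*
$$\sum_{|k|\le Th(T)}\bigl(E_T(v+k)-E_T(u+k)\bigr)\to0. \tag{2}$$
*Then $Y_T$ equidistributes. Equivalently, $B^{Y_T}$ is asymptotically Benford in base $B$.*

Hypothesis (2) is Condition 3 in the definition of "Benford-good" in [KM]. Theorem 3 therefore contains their Theorems 3.2 and 3.3. It also shows that their Conditions 1 and 2, and their Poisson summation hypothesis, can be dropped.

## 2. Previous work and what is new

**L-functions.** The proof in [KM] quotes Hejhal's log-normal law with refined error terms [He] and then applies Poisson summation.

A second route is implicit in later work, which compares the characteristic function of $\log L$ with that of a random Euler product. Lamzouri, Lester and Radziwiłł [LLR] did this for $\zeta$ at fixed $\sigma>\frac12$. Ha and Lee [HL], for $\zeta$, and Lamzouri and Lee [LL], for general $L$, cover $\delta<\frac12$. Lee [Le] covers every $\delta<1$, and reaches $\eta\ge(\log\log T)^2/\log T$, using the moment estimates of Selberg and Tsang. These papers give quantitative information that we do not seek, and we claim no novelty for the range (1).

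Our contribution is the proof of Theorem 1. It keeps the familiar plan of approximating $\log L$ by a Dirichlet series and comparing moments with a random model. Two devices remove the machinery.

1. **We truncate in the order of the derivative, not in $n$.** Earlier approximations use either Selberg's explicit formula with estimates for sums over zeros, or bounds for $\log L$ in long zero-free rectangles followed by Perron's formula and a contour shift. We use a Taylor polynomial in a disc of radius less than $4$. It is automatically an absolutely convergent Dirichlet series, and its error is bounded by a geometric series.

2. **One estimate, (6) below, does all the probabilistic work.** At an imaginary argument it gives the required decay. At a real argument it justifies the comparison of moments. We need no high-moment lemmas for prime sums, tail estimates, Bessel functions or central limit theorem.

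Bounding $\log L$ in zero-free discs by the Borel–Carathéodory method goes back to Littlewood [Ti, §14.2]. I have not seen the Taylor polynomial itself used as the approximant in this problem.

**The other two theorems.** Here the ingredients are classical, and our point is that they suffice.

The original proof of Theorem 2 uses the structure theorem of Kontorovich and Sinai [KS], a local limit theorem, Poisson summation and the Erdős–Turán inequality. Baker's theorem verifies its hypothesis for integer bases, although [KM] records Soundararajan's remark that finite type can be avoided.

We use one congruence and one geometric series. The congruence is a form of the parity argument of Terras [Te]. The Fourier treatment of sums modulo one goes back to Lévy [Lé]; see also [MN]. Lagarias and Soundararajan [LS] used exponential sums to prove a different Benford theorem for $3x+1$ orbits.

Theorem 3 reduces to the known fact that dilates of a random variable with a density equidistribute; see, for example, [CMS, Appendix].

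Beyond basic analysis and arithmetic, the proofs below quote only Weyl's criterion and the Riemann–Lebesgue lemma.

## 3. Proof of Theorem 1

Fix a real $\lambda\ne0$. By Weyl's criterion, applied with $\lambda=2\pi q/\log B$, it suffices to show that
$$\mathbb E\,e^{i\lambda\log|L(\sigma+it)|}\to0. \tag{3}$$
Throughout, $T$ is large. Implied constants depend only on $L$ and $\lambda$, and on $w$ in Step 2.

Put $r=4-\sigma$ and $K=\lceil21\eta^{-1}\log\log T\rceil$, and define
$$c(n)=\frac{b(n)}{n^4}\sum_{k=0}^K\frac{(r\log n)^k}{k!},\qquad U=\Re\sum_n c(n)n^{-it},\qquad Q=\sum_p|c(p)|^2 .$$
The sum over $k$ is at most $n^r$. Since $r<4$, it is also at most $4^Kn$. Hence
$$c(n)\ll n^{-\sigma},\qquad A:=1+\sum_n n|c(n)|\ll4^K. \tag{4}$$

As $T\to\infty$ we have $K\to\infty$ and $r\to\frac72$, so $c(p)\to b(p)/\sqrt p$ for each fixed $p$. By (E) and (4),
$$Q\to\infty,\qquad Q\ll\sum_p p^{-1-2\eta}\le\log\zeta(1+2\eta)\ll\log\log T. \tag{5}$$

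### Step 1. With probability $1-o(1)$, we have $\log|L(\sigma+it)|=U+O(1/\log T)$.

Discard all $t\le t_0+4$, and all $t$ within distance $4$ of the ordinate of a zero counted by $N(\frac12+\frac\eta2,3T)$. By (Z) and (1), the discarded set has measure
$$\ll1+T^{1-\beta\eta/2}(\log T)^C=o(T).$$

Let $R=r+\frac\eta2=\frac72-\frac\eta2$. For the remaining $t$, the function $L(4+it-z)$ has no zeros in $|z|\le R$, and by (G) it has no poles there. So it has a holomorphic logarithm $g(z)=\sum_k g_kz^k$ on a neighbourhood of this disc. Choosing the branch given by (E) near $z=0$, we have
$$g_k=\sum_n\frac{b(n)}{n^{4+it}}\frac{(\log n)^k}{k!}.$$
Thus
$$U=\Re\sum_{k\le K}g_kr^k,\qquad \log|L(\sigma+it)|=\Re g(r).$$

By (G), $\Re g\le M:=C\log 3T$ on the disc. Also $g_0\ll1$. For $k\ge1$ we obtain Carathéodory's inequality
$$|g_k|R^k=\left|\frac1\pi\int_0^{2\pi}\bigl(M-\Re g(Re^{i\theta})\bigr)e^{-ik\theta}\,d\theta\right|\le2(M-\Re g_0)\ll\log T .$$
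Since $r/R\le1-\eta/7$ and $\eta^{-1}\le\log T$,
$$\sum_{k>K}|g_k|r^k\ll\frac{\log T}{\eta}\,e^{-K\eta/7}\le\frac1{\log T}.$$
This proves the claim. To prove (3), it now suffices to show that $\mathbb E\,e^{i\lambda U}\to0$.

### Step 2. Independent phases.

Let the $\xi(p)$ be independent and uniform on the unit circle, and extend $\xi$ completely multiplicatively. Put
$$V=\Re\sum_n c(n)\xi(n)=\sum_pV_p,\qquad V_p=\Re\sum_{k\ge1}c(p^k)\xi(p)^k .$$
For each $T$, these series converge absolutely and uniformly, by (4). We claim that for each fixed $w\in\mathbb C$,
$$|\mathbb E\,e^{wV}|\ll\exp\bigl(\tfrac14\Re(w^2)\,Q\bigr). \tag{6}$$

The $V_p$ are independent and have mean zero. By (4),
$$V_p=\Re\bigl(c(p)\xi(p)\bigr)+O(1/p)\ll p^{-1/2}.$$
Expanding the exponential to second order gives
$$\mathbb E\,e^{wV_p}=1+\tfrac14w^2|c(p)|^2+O(p^{-3/2}).$$
Now apply $|1+z|\le\exp(\Re z+\frac12|z|^2)$ and multiply over $p$. The errors in the exponent total $O(\sum_pp^{-3/2})=O(1)$, which proves (6).

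### Step 3. Comparing $U$ with $V$.

Write $\Re z=(z+\bar z)/2$ and multiply out. For each integer $j\ge0$ this gives
$$U^j=\sum_{m,n}\gamma_j(m,n)\,(m/n)^{it},\qquad V^j=\sum_{m,n}\gamma_j(m,n)\,\overline{\xi(m)}\,\xi(n).$$
The coefficients are the same in both sums, and $\sum_{m,n}mn\,|\gamma_j(m,n)|\le A^j$.

The terms with $m=n$ agree. For $m\ne n$ we have $\mathbb E\,\overline{\xi(m)}\xi(n)=0$ by unique factorization, while
$$|\mathbb E\,(m/n)^{it}|\le\frac2{T|\log(m/n)|}\le\frac{2mn}T .$$
Therefore
$$|\mathbb E\,U^j-\mathbb E\,V^j|\le 2A^j/T. \tag{7}$$

Let $J$ be the least even integer with $J\ge4\lambda^2Q$. By (4), (5) and (1),
$$J\log A\ll JK\ll\eta^{-1}(\log\log T)^2=o(\log T).$$
So the right side of (7) is at most $T^{-1/2}$ for all $j\le J$.

Since $J$ is even, every real $y$ satisfies
$$\Bigl|e^{iy}-\sum_{j<J}\frac{(iy)^j}{j!}\Bigr|\le\frac{y^J}{J!}\le2^{-J}\cosh 2y .$$
Apply the first inequality to $\lambda U$ and to $\lambda V$, and use (7) for every $j\le J$. Then apply the second inequality to $\lambda V$. This gives
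$$\begin{aligned}|\mathbb E\,e^{i\lambda U}-\mathbb E\,e^{i\lambda V}|&\le e^{|\lambda|}T^{-1/2}+\frac{2\,\mathbb E(\lambda V)^J}{J!}\\&\le e^{|\lambda|}T^{-1/2}+2^{1-J}\,\mathbb E\cosh(2\lambda V).\end{aligned}$$

Finally, use (6) with $w=i\lambda$ and with $w=\pm2\lambda$. Since $2^{-J}\le16^{-\lambda^2Q}$,
$$|\mathbb E\,e^{i\lambda U}|\ll e^{-\lambda^2Q/4}+T^{-1/2}+(e/16)^{\lambda^2Q}.$$
The right side tends to $0$ because $Q\to\infty$. This proves (3). ∎

The argument needs $\sigma>\frac12$. It does not address the conjecture in [KM] about the critical line itself.

## 4. Proof of Theorem 2

Call $(k_1,\dots,k_m)$ the *path* of $x$, and put $s=k_1+\dots+k_m$.

**Paths are residue classes.** We claim that, for any positive integers $k_1,\dots,k_m$, the $x$ with this path are exactly the positive members of one odd class modulo $2^{s+1}$.

For $m=0$ this is trivial. For $m\ge1$, let $y$ modulo $2^{s-k_1+1}$ be the odd class belonging to $(k_2,\dots,k_m)$. Then $x$ has the required path if and only if
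$$3x+1\equiv2^{k_1}y\pmod{2^{s+1}}.$$
This congruence has exactly one solution, and that solution is odd. The claim follows by induction.

By the Chinese remainder theorem, the path therefore has density $2^{-s}=\prod_i2^{-k_i}$ in $\Pi$.

**The density $D_m$.** On a fixed path with $m\ge1$, we have $x_m=3^m2^{-s}x+\kappa$ for a constant $\kappa>0$. So $\log_BR_m(x)$ decreases strictly to $(2m-s)\alpha$ as $x\to\infty$. For all large $x$ on this path, it follows that
$$\{\log_BR_m(x)\}\in[u,v]\iff\{(2m-s)\alpha\}\in[u,v).$$

The densities of the paths sum to $1$, so finitely many paths cover $\Pi$ apart from a set of arbitrarily small density. Hence $D_m$ exists, and
$$D_m=\mathbb P\bigl(\{(2m-S_m)\alpha\}\in[u,v)\bigr).$$
Here $S_m$ is a sum of $m$ independent variables, each equal to $k\ge1$ with probability $2^{-k}$.

**The limit.** Let $q\in\mathbb Z$ and $z=e(-q\alpha)$. Then
$$\mathbb E\,e\bigl(q(2m-S_m)\alpha\bigr)=z^{-2m}\Bigl(\sum_{k\ge1}\frac{z^k}{2^k}\Bigr)^m=\frac1{z^m(2-z)^m}.$$
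If $q\alpha\notin\mathbb Z$, then $|2-z|>1$ and this tends to $0$. For irrational $\alpha$, Weyl's criterion finishes the proof.

If $\alpha$ has reduced denominator $n$, then $\{(2m-S_m)\alpha\}$ takes values in $\{0,\frac1n,\dots,\frac{n-1}n\}$, and its Fourier coefficients tend to $0$ for $0<q<n$. By finite Fourier inversion, each of the $n$ values has limiting probability $1/n$. ∎

## 5. Proof of Theorem 3

Let $Z$ have density $f$. For each integer $q\ne0$, the Riemann–Lebesgue lemma gives
$$\mathbb E\,e(qTZ)=\int_{\mathbb R} f(y)\,e(qTy)\,dy\to0 .$$
So $TZ$ equidistributes.

Put $n=\lfloor Th(T)\rfloor$, $W=(-n,n+1]$ and $I=(u,v]+\mathbb Z$. Hypothesis (2) says exactly that
$$\mathbb P(Y_T\in I\cap W)=\mathbb P(TZ\in I\cap W)+o(1).$$
Since $h(T)\to\infty$, we have $\mathbb P(TZ\in W)\to1$. The case $u=0$, $v=1$ then gives $\mathbb P(Y_T\in W)\to1$. We may therefore drop $W$ from both sides:
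$$\mathbb P(Y_T\in I)=\mathbb P(TZ\in I)+o(1)\to v-u .$$
This holds for all $0\le u<v\le1$, so $Y_T$ equidistributes. ∎

## References

[CMS] N. Chenavier, B. Massé and D. Schneider, *Products of random variables and the first digit phenomenon*, arXiv:1512.06049.

[HL] J. Ha and Y. Lee, *The $a$-values of the Riemann zeta function near the critical line*, arXiv:1711.08928.

[He] D. Hejhal, *On a result of Selberg concerning zeros of linear combinations of $L$-functions*, Internat. Math. Res. Notices (2000), no. 11, 551–577.

[KM] A. V. Kontorovich and S. J. Miller, *Benford's law, values of $L$-functions and the $3x+1$ problem*, Acta Arith. 120 (2005), 269–297; arXiv:math/0412003.

[KS] A. V. Kontorovich and Ya. G. Sinai, *Structure theorem for $(d,g,h)$-maps*, Bull. Braz. Math. Soc. 33 (2002), 213–224.

[LS] J. C. Lagarias and K. Soundararajan, *Benford's law for the $3x+1$ function*, J. London Math. Soc. 74 (2006), 289–303.

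[LL] Y. Lamzouri and Y. Lee, *The number of zeros of linear combinations of $L$-functions near the critical line*, arXiv:2010.10490.

[LLR] Y. Lamzouri, S. Lester and M. Radziwiłł, *Discrepancy bounds for the distribution of the Riemann zeta-function and applications*, arXiv:1402.6682.

[Le] Y. Lee, *Discrepancy bounds for the distribution of $L$-functions near the critical line*, arXiv:2304.03415.

[Lé] P. Lévy, *L'addition des variables aléatoires définies sur une circonférence*, Bull. Soc. Math. France 67 (1939), 1–41.

[MN] S. J. Miller and M. J. Nigrini, *The modulo 1 central limit theorem and Benford's law for products*, Int. J. Algebra 2 (2008), 119–130.

[Te] R. Terras, *A stopping time problem on the positive integers*, Acta Arith. 30 (1976), 241–252.

[Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.
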